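\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}

\title{Selberg weights beyond the level of distribution,\\ and almost prime $k$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal P(n)$ be the product of an admissible $k$-tuple of linear forms. We prove that $\mathcal P(n)$ infinitely often has at most $10$ prime factors if $k=4$, and at most $17$ if $k=6$. Under the generalized Elliott--Halberstam conjecture we obtain $5$ for $k=3$ and $20$ for $k=8$. These bounds come from a replacement for the $\varepsilon$-trick, in which the inaccessible cross terms are controlled by the variance of the large prime factors. For large $k$ we obtain $k\log k+(\log4-1+o(1))k$ unconditionally, a smaller constant for monic forms, and a negative one conditionally.
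\end{abstract}

\section{Introduction}
\subsection*{State of the art}

\begin{defi}
Distinct forms $L_i(n)=A_in+B_i$ ($1\le i\le k$), with integer coefficients and $A_i>0$, are an \emph{admissible $k$-tuple} if $\mathcal P(n)=\prod_iL_i(n)$ has no fixed prime divisor. As in \cite{Lew}, $DHL_\Omega[k;\varrho]$ is the statement that $\liminf_n\Omega(\mathcal P(n))\le\varrho$ for every admissible $k$-tuple.
\end{defi}

\begin{conj}[Dickson--Hardy--Littlewood]
$DHL_\Omega[k;k]$ holds for all $k$.
\end{conj}

Chen \cite{Chen} proved $DHL_\Omega[2;3]$. Table A shows the records for $3\le k\le10$.

\begin{center}
Table A. Values of $\varrho$ for which $DHL_\Omega[k;\varrho]$ holds.\\[1ex]
\begin{tabular}{|l||c|c|c|c|c|c|c|c|}\hline
$k$&3&4&5&6&7&8&9&10\\\hline
\multicolumn{9}{|c|}{Unconditional case}\\\hline
Maynard \cite{May3,MayK}&7&11&15&18&22&26&30&34\\
Lewulis \cite{Lew0,Lew}&&&14&&21&25&29&33\\
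\textbf{This work}&&\textbf{10}&&\textbf{17}&&&&\\\hline
\multicolumn{9}{|c|}{The $GEH$ case}\\\hline
Sono \cite{Sono}&6&&&&&&&\\
Lewulis \cite{Lew}&&8&11&14&17&21&24&27\\
\textbf{This work}&\textbf{5}&&&&&\textbf{20}&&\\\hline
\end{tabular}
\end{center}

For large $k$, Miech \cite{Miech} obtained $\varrho\sim k\log k$, and \cite[Chapter 10]{HR} gives $k\log k+O(k)$. The one-dimensional sieve of \cite{Lew}, applied to $(1-t)^{\lfloor\sqrt k\rfloor}$, gives $k\log k+(\gamma+o(1))k$ with $\gamma=0.577\ldots$.\footnote{The preprint \cite{Fr} announces $\frac12k\log k+O(k)$, but its argument has a gap. Its coefficients $\zeta_r$ vanish when $r$ has a prime factor above $z'$, yet the integral $\mathcal I_2^*$ gives them their polynomial value there too. Restoring the omitted range $1<t<w$ adds $\frac12k\log k+O(k)$. The later paper \cite{MayK} also gives $k\log k$ as the known asymptotic bound.}

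\subsection*{Notation}
\begin{itemize}
\item $p,p'$ are primes, $y_p=\log_xp=\log p/\log x$, and $n\sim x$ means $x<n\le2x$.
\item $t_+=\max(t,0)$, $\partial_yF(t)=F(t+y)-F(t)$, and $H_n=\sum_{j=1}^n1/j$.
\item $S(F)$ is the supremum of the support of $F$.
\item $u_*(m)=\sum_{p\mid m}u(y_p)$ for a function $u$ on $[0,\infty)$.
\item $\lambda_F(m)=\sum_{d\mid m}\mu(d)\int_{\log_xd}^\infty F(t)\,dt$. This is the $\lambda_f$ of \cite{Lew} with $f'=-F$.
\item $\Delta(g;a\bmod q)=\sum_{m\equiv a\ (q)}g(m)-\varphi(q)^{-1}\sum_{(m,q)=1}g(m)$.
\end{itemize}

\subsection*{The general set-up}
Fix an admissible tuple and let $x\to\infty$. Put $D_0=\log\log\log x$, $W=\prod_{p<D_0}p$ and $B=\varphi(W)W^{-1}\log x$, and choose $b$ with $(\mathcal P(b),W)=1$. For large $x$, no prime $p\ge D_0$ divides some $A_i$, or two of the numbers $L_i(n)$. We write
\[
\langle g\rangle=\frac{B^kW}{x}\sum_{\substack{n\sim x,\ n\equiv b\ (W)\\ \mathcal P(n)\text{ square-free}}}g(n).
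\]
If $m$ is an integer and $\langle\Omega(\mathcal P)\psi^2\rangle<m\langle\psi^2\rangle$ for some real function $\psi$, then $\Omega(\mathcal P(n))\le m-1$ for some $n\sim x$. Both of our results come from comparisons of this kind.

\begin{thm}[Main Theorem]\label{main}
$DHL_\Omega[4;10]$ and $DHL_\Omega[6;17]$ hold. Under $GEH$, so do $DHL_\Omega[3;5]$ and $DHL_\Omega[8;20]$.
\end{thm}

\begin{thm}\label{large}
Every admissible $k$-tuple satisfies
\[
\liminf_n\Omega(\mathcal P(n))\le k\log k+(c+o(1))k\qquad(k\to\infty),
\]
where the $o(1)$ does not depend on the tuple, and
\[
c=\begin{cases}
\log4-1=0.386\ldots&\text{unconditionally},\\
\log\frac{80}{21}-1=0.337\ldots&\text{unconditionally, if all }A_i=1,\\
\log2-1=-0.306\ldots&\text{under }GEH.
\end{cases}
\]
\end{thm}

These results fall well short of the conjecture. We do not lower the other twelve entries of Table A, or the leading term $k\log k$.

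\subsection*{Preparing the sieve}
We use the multidimensional weights of \cite{May,P8b}. To evaluate $\langle\Omega(L_i)\psi^2\rangle$, the divisors attached to the other forms must have product at most $x^\theta$, where $2\theta$ is the level of distribution. Lewulis \cite{Lew} extends the support to $x^{\theta+\varepsilon}$ by combining Richert's logarithmic weights with the $\varepsilon$-trick of \cite{P8b}. He pays the full loss of Richert's inequality on the range from $x^{\theta-\varepsilon}$ to $x^{\theta+\varepsilon}$.

We pay that loss only above $x^\theta$. The cross terms between the two sides of $x^\theta$ are bounded by Cauchy--Schwarz. This costs only the standard deviation of the contribution of the large primes, which can be computed on the lower side. A further saving comes from the triangular shape of the set of unknown cross terms. Under $GEH$ the method works even with $\theta=1/2$, because the small primes dividing $L_i(n)$ can be counted by applying $GEH$ to a different form.

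For Theorem \ref{large} we borrow the profile $1/(1+At)$ and the concentration argument of Maynard \cite{May}. We apply the profile to each prime separately, instead of to whole divisors.

\subsection*{Distributional claims concerning primes}
We use the terms of \cite[Definition 2.5]{P8a}. A \emph{coefficient sequence at scale $N$} is supported on $n\asymp N$ and is $\ll(\tau(n)\log x)^{O(1)}$. It is \emph{smooth} if it equals $\phi(n/N)$ with $\phi^{(j)}\ll_j\log^{O_j(1)}x$. A sequence $g$ at scale $N$ is \emph{Siegel--Walfisz} if $\Delta(g\one_{(\cdot,r)=1};a\bmod q)\ll_C\tau(qr)^{O(1)}N\log^{-C}x$ for all $C,q,r$ and $(a,q)=1$.

$GEH[\vartheta]$ \cite[Claim 2.6]{P8b} asserts that
\begin{equation}\label{geh}
\sum_{q\le X^\vartheta}\max_{(a,q)=1}|\Delta(g;a\bmod q)|\ll_C X\log^{-C}X
\end{equation}
for $g=g_1*g_2$, whenever the coefficient sequences $g_1,g_2$ have scales at least a fixed power of $X$ with product $\asymp X$, and $g_2$ is Siegel--Walfisz. It is a theorem for $\vartheta<1/2$ \cite{Mot}. By $GEH$ we mean $GEH[\vartheta]$ for all $\vartheta<1$. For monic forms we also use the following.

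\begin{thm}[{\cite[Proposition 1]{St}, \cite[Theorem 2.8(v)]{P8a}}]\label{smooth}
Let $1/2<\vartheta<21/40$. There are $\sigma>1/10$ and $\delta_0>0$ such that, uniformly in $a\in\mathbf Z$, the sum of $|\Delta(g;a\bmod q)|$ over square-free $X^{\delta_0}$-smooth $q\le X^\vartheta$ coprime to $a$ is $O_C(X\log^{-C}X)$ for the following convolutions of total scale $X$.
\begin{enumerate}
\item $g=g_1*g_2$, with $g_2$ Siegel--Walfisz at a scale in $[X^{1/2-\sigma},X^{1/2}]$.
\item $g=g_0*g_1*g_2*g_3$, with $g_1,g_2,g_3$ smooth at scales in $[X^{2\sigma},X^{1/2-\sigma}]$ whose pairwise products are at least $X^{1/2+\sigma}$.
\end{enumerate}
\end{thm}

\section{Outline of the key ingredients}

Let $F_j,G_j$ be fixed smooth functions on $[0,\infty)$ with compact support in $[0,1)$. Put
\[
s_j=S(F_j)+S(G_j),\quad \nu(n)=\prod_j\lambda_{F_j}(L_j(n))\lambda_{G_j}(L_j(n)),\quad C_i=\prod_{j\ne i}\int F_jG_j .
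\]
Call the index $i$ \emph{free} if $GEH[\vartheta]$ holds for some $\vartheta>\sum_{j\ne i}s_j$. Throughout, $u$ is bounded, piecewise smooth and continuous at $1$. Define
\[
\N_u(F,G)=u(1)\int F\int G+\int_0^1\frac{u(y)}y\int_0^{1-y}\partial_yF(t)\,\partial_yG(t)\,dt\,dy,
\]
and $\N_u(F)=\N_u(F,F)$. For $u(y)=y$, expanding the square gives
\begin{equation}\label{mass}
\N_y(F)=\int_0^1F^2 .
\end{equation}

\begin{prop}[{\cite[Propositions 7--9]{Lew}}]\label{old}\leavevmode
\begin{enumerate}
\item If $\sum_js_j<1$, or if some index is free, then $\langle\nu\rangle=\prod_j\int F_jG_j+o(1)$.
\item If $S(u)+\sum_js_j<1$, or if $i$ is free, then
\begin{equation}\label{first}
\langle u_*(L_i)\nu\rangle=C_i\,\N_u(F_i,G_i)+o(1).
\end{equation}
\item The sum of $\tau(\mathcal P(n))|\nu(n)|$ over $n\sim x$, $n\equiv b\ (W)$ with $\mathcal P(n)$ not square-free is $o(B^{-k}x/W)$.
\end{enumerate}
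\end{prop}

We need two more sums of this type.

\begin{prop}\label{new}\leavevmode
\begin{enumerate}
\item Formula \eqref{first} also holds if, for some $j_0\ne i$, $GEH[\vartheta]$ holds with $\vartheta>S(u)+\sum_{j\ne j_0}s_j$.
\item Suppose that $i$ is free, that $u\ge0$ vanishes on $[0,\alpha]$, and that $S(F_i),S(G_i)<\alpha$. Then $\langle u_*(L_i)^2\nu\rangle=C_i(\N_{u^2}+\N_u^{(2)})(F_i,G_i)+o(1)$, where
\begin{multline*}
\N_u^{(2)}(F,G)=\int F\int G\int_0^1\frac{u(y)u(1-y)}{y(1-y)}\,dy\\
+\iint_{y+y'<1}\frac{u(y)u(y')}{yy'}\int_0^{1-y-y'}FG\,dt\,dy\,dy'.
\end{multline*}
\end{enumerate}
\end{prop}

For a function $F$ of $k$ variables, let $N_i(F)$ be obtained by applying the quadratic form $\N_1$ (the case $u=1$) in the variable $t_i$ and integrating over the other variables. Theorem \ref{main} will follow from the next criterion.

\begin{thm}[Sieving beyond the level of distribution]\label{crit}
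Let $k\ge2$ and $0<\theta\le1/2$, and assume $GEH[\vartheta]$ for all $\vartheta<2\theta$. Let $0<2\varepsilon<\alpha\le1/2$ and $T=\theta+\varepsilon$ satisfy
\begin{equation}\label{level}
\alpha+2T\le\max\Big(1,\frac{2k\theta}{k-1}\Big).
\end{equation}
Put $w=\alpha-1-\log\alpha$ and
\[
D(\alpha)=-\log\alpha-\frac{\pi^2}6+2\operatorname{Li}_2(\alpha)-2(1-\alpha)\log(1-\alpha)-2\alpha+\frac{\alpha^2}2,
\]
and choose $v,\beta>0$ with
\begin{equation}\label{vb}
v\ge\Big(\frac1\alpha-1\Big)(1+\varepsilon)+\log\alpha,\qquad
\beta^2\ge D(\alpha)+2\varepsilon(1-2\alpha)+\frac{4w\varepsilon^2}{1-2\varepsilon}.
\end{equation}
Let $h(r)=(2\varepsilon/r-1)_+$ and $r_i=T-\sum_{j\ne i}t_j$. Let $F\ne0$ be Lipschitz on the simplex $\{t_j\ge0,\ \sum t_j\le T\}$ and zero outside it. If $m$ is an integer and
\begin{equation}\label{quot}
\frac1{\int F^2}\sum_{i=1}^k\Big(N_i(F)+\int\big(v\one_{r_i<\varepsilon}+\beta h(r_i)\big)F^2\Big)<m,
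\end{equation}
then $DHL_\Omega[k;m-1]$ holds.
\end{thm}

The arithmetic input for Theorem \ref{large} is the following.

\begin{prop}\label{distU}
Fix $\vartheta<1$, and then a sufficiently small $\delta>0$. Let $\ell=1/(1-3\delta)$ and $U(m)=\sum_{p\mid m}(1-\ell y_p)_+$. For $x^{1-2\delta}\le X\ll x$ put $g=U\one_{(X,2X]}$, and let $C$ be fixed.
\begin{enumerate}
\item If $GEH[\vartheta']$ holds for some $\vartheta'>\vartheta$, then
\[\sum_{q\le x^\vartheta}\max_{(a,q)=1}|\Delta(g;a\bmod q)|\ll X\log^{-C}x.\]
\item If $\vartheta<21/40$, then, uniformly in $a$, the sum of $|\Delta(g;a\bmod q)|$ over square-free $x^\delta$-smooth $q\le x^\vartheta$ coprime to $a$ is $O(X\log^{-C}x)$.
\end{enumerate}
\end{prop}

\subsection*{Lemmata}

\begin{lemma}[{\cite[Proposition 4.2]{P8b}, \cite[Lemma 15]{Lew}}]\label{rough}
For fixed $C$ and $\eta>0$, the $n$ for which $\mathcal P(n)$ has a prime factor below $x^\eta$ contribute $O(\eta)$ to $\langle\tau(\mathcal P)^C|\nu|\rangle$.
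\end{lemma}

\begin{lemma}[Triangular Cauchy--Schwarz]\label{tri}
Let $(\psi_r)$ and $(\xi_s)$ be two finite orthogonal families in a real inner product space, and let $h_r,h'_s\ge0$. Suppose that $(\psi_r,\xi_s)=0$ unless $h_rh'_s\ge1$. Then for every $\beta>0$,
\[
2\Big(\sum_r\psi_r,\sum_s\xi_s\Big)\le\beta\sum_rh_r\|\psi_r\|^2+\beta^{-1}\sum_sh'_s\|\xi_s\|^2 .
\]
\end{lemma}

\begin{proof}
Discard the $s$ with $h'_s=0$ or $\xi_s=0$, and put $b_s=(\sum_r\psi_r,\xi_s)/\|\xi_s\|$. If $1/h'_s>t$, then only the $r$ with $h_r>t$ contribute to $b_s$. Bessel's inequality therefore gives
\[
\sum_{1/h'_s>t}b_s^2\le\sum_{h_r>t}\|\psi_r\|^2 .
\]
Integrating over $t>0$ yields $\sum b_s^2/h'_s\le\sum h_r\|\psi_r\|^2$. Now use $2b_s\|\xi_s\|\le\beta b_s^2/h'_s+\beta^{-1}h'_s\|\xi_s\|^2$.
\end{proof}

\section{Proof of Propositions \ref{new} and \ref{distU}}

\subsection*{Proposition \ref{new}}
By part 3 of Proposition \ref{old} we may drop the square-free condition. Both parts adapt the proof of \cite[Theorem 3.6(ii)]{P8b} and \cite[Proposition 8]{Lew}, whose steps we recall. Let $j_0$ be the index to which $GEH$ is applied, so that $j_0=i$ in part 2.

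By Lemma \ref{rough} we may assume, at a cost $O(\eta)$, that $L_{j_0}(n)$ has no prime factor below $x^\eta$. The factor $g(L_{j_0}(n))$ of the summand is then a piecewise smooth function of boundedly many $y_p$, with jumps only where one $y_p$ crosses a fixed value. After splitting the ranges of the primes at these values, $g$ satisfies \eqref{geh} on the relevant interval \cite[Theorem 6]{Lew}.

Expand the other divisor sums and replace the sum of $g$ in each progression by its mean. The moduli have divisor-bounded multiplicity, which Cauchy--Schwarz removes. The average becomes the product of
\begin{equation}\label{one}
\frac{\log x}{A_{j_0}x}\sum_{m\sim A_{j_0}x}g(m)
\end{equation}
and a normalized sum over the divisors $d_j,e_j$ with $j\ne j_0$. The latter tends to $\prod_{j\ne j_0}\int F_jG_j$ by \cite[Lemma 4.1]{P8b}. As $\eta\to0$, \eqref{one} is evaluated by the prime number theorem and the identity
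\begin{equation}\label{comb}
\sum_{r\ge1}\int_{\substack{0<t_1<\dots<t_r\\t_1+\dots+t_r=s}}|\partial_{t_1}\cdots\partial_{t_r}f(0)|^2\frac{dt_1\cdots dt_{r-1}}{t_1\cdots t_r}=\int_0^sf'(t)^2\,dt,
\end{equation}
which is \cite[(67)]{P8b} rescaled.

\emph{Part 1.} The primes $p\le x^\eta$ in $u_*(L_i)$ contribute $O(\eta)$ by Lemma \ref{rough}. Let $p>x^\eta$ divide $L_i(n)$, and put $y=y_p$. Then $\lambda_{F_i}(L_i(n))$ is the divisor sum $\lambda_{-\partial_yF_i}(L_i(n))$ restricted to divisors coprime to $p$, and similarly for $G_i$. The moduli are now $A_{j_0}Wp\prod_{j\ne j_0}[d_j,e_j]\le x^\vartheta$, so the equidistribution step is unchanged.

In the main term, $p$ gives a factor $1/(p-1)$. Dropping the coprimality with $p$ costs $x^{-\eta+o(1)}$ in total. The divisor sum is then the one above with $\partial_yF_i,\partial_yG_i$ in place of $F_i,G_i$. Its asymptotic formula is uniform in $y$, since these functions have uniformly bounded supports and derivatives. Hence $p$ contributes
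\[
\frac{u(y)}{p-1}\Big(C_i\int_0^\infty\partial_yF_i\,\partial_yG_i+o(1)\Big).
\]
Sum over $p$ by Mertens' theorem and let $\eta\to0$. Since $S(u)+s_i<1$, we obtain \eqref{first}.

\emph{Part 2.} We have $u_*(m)^2=(u^2)_*(m)+\sum_{p\ne p',\,pp'\mid m}u(y_p)u(y_{p'})$, and \eqref{first} handles the first term. For the second, write $m=pp'm'$ in \eqref{one}. As $p,p'>x^\alpha$, we have $\lambda_{F_i}(m)=\lambda_{F_i}(m')$, and likewise for $G_i$. The terms with $m'=1$ give the first term of $\N_u^{(2)}$.

If $m'$ has $r\ge1$ prime factors, of logarithmic sizes $t_1<\dots<t_r$, the density supplied by the prime number theorem is $dy\,dy'\,dt_1\cdots dt_{r-1}/(yy't_1\cdots t_r)$. By polarization we may take $F_i=G_i$. Monotone convergence and \eqref{comb} with $s=1-y-y'$ then give the second term. \qed

\subsection*{Proposition \ref{distU}}
The function $U$ is the convolution of $1$ with a sequence supported on primes $p\le x^{1-3\delta}$, so the cofactor is always at least $x^\delta$. Each $p\le2x^\delta$ contributes $O(\tau(q))$ to the discrepancy, which is acceptable for small $\delta$.

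For the remaining primes we cut all variables into ranges of ratio $1+\log^{-C'}x$, with $C'$ large. Boxes meeting the ends of $(X,2X]$, and the variation of the weight within a box, contribute $X\log^{-C'+O(1)}x$. This follows from the usual bound for divisor functions in progressions, as in \cite[Section 3]{P8a}. In part 1, each box is covered by $GEH[\vartheta']$, with the cofactor as the Siegel--Walfisz sequence.

In part 2 we use smooth cutoffs, and first replace the indicator of the primes by $\Lambda/\log$. This adds proper prime powers. Those that are at most $x^{0.55}$ or have exponent at least $3$ number $O(x^{1/3}\log x)$, and each contributes $O(\tau(q))$. For squares above $x^{0.55}$, fix the cofactor and count square roots modulo $q$; the total is $O(x^{0.98})$. Both errors are acceptable.

Now apply Heath-Brown's identity of order $10$ to $\Lambda$, as in the proof of \cite[Lemma 2.7]{P8a}. Our cofactor simply adds one smooth factor. We obtain $\log^{O(1)}x$ convolutions of boundedly many coefficient sequences. Every factor of scale at least $X^{2\sigma}$ is smooth, and every subconvolution whose scale is a positive power of $X$ is Siegel--Walfisz \cite[Lemma 3.4]{P8a}.

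Since $\sigma>1/10$, \cite[Lemma 3.1]{P8a} shows that each convolution either has one of the two shapes in Theorem \ref{smooth}, or has a smooth factor of scale at least $X^{1/2+\sigma}$. In the first case we apply that theorem with an exponent between $\vartheta$ and $21/40$. In the second case the smooth factor is longer than every modulus by a power of $x$, and the estimate is elementary. \qed

\section{Proof of Theorem \ref{crit}}

\subsection*{Discretization}
Consider the cubes $\prod_j[g_j-\delta,g_j]$ of the grid $\delta\mathbf Z^k$ that lie in the simplex. Replace $F$ on each of them by its value at the centre, and by $0$ elsewhere. For fixed small $\delta$, replace the indicator of each interval $[g-\delta,g]$ by a unimodal smooth approximation $\phi_g$ supported in its interior. On each cube, replace $r_i$ by $T-\sum_{j\ne i}g_j$.

These changes preserve \eqref{quot}. Indeed, at each of the two stages the approximants converge in $L^2$, and they have uniformly bounded size and variation on lines parallel to the axes. The error $R$ thus satisfies $\|\partial_yR\|_2^2\ll\min(y,\|R\|_2^2)$ in each direction, so $N_i(R)\to0$. The new value of $r_i$ is at least $\delta$, and within $k\delta$ of the old one. Hence the new value of $h$ is $O(1/r_i)$, which is integrable on the simplex, and dominated convergence applies.

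We may therefore assume that $F=\sum_{\mathbf g}c_{\mathbf g}\prod_j\phi_{g_j}(t_j)$. We put
\[
\psi(n)=\sum_{\mathbf g}c_{\mathbf g}\prod_j\lambda_{\phi_{g_j}}(L_j(n)).
\]
For any two cubes we have $\sum s_j<2T$. By \eqref{level}, either this is less than $1$, or the index with the largest $s_j$ is free. So part 1 of Proposition \ref{old} applies to all pairs of cubes, and $\langle\psi^2\rangle=\int F^2+o(1)$.

Fix $i$, and write $\Omega=\Omega(L_i(n))$. Split $F=\sum_rF_r$ and $\psi=\sum_r\psi_r$ according to the value $r$ of $r_i$, and put $I_r=\int F_r^2$. In the variable $t_i$, the function $F_r$ is supported in $[0,r)$. It suffices to prove that
\begin{equation}\label{goal}
\langle\Omega\psi^2\rangle\le N_i(F)+\sum_r\big(v\one_{r<\varepsilon}+\beta h(r)\big)I_r+o(1).
\end{equation}

\subsection*{The sums that can be evaluated}
Take cubes $\mathbf g,\mathbf g'$ from the layers $r,r'$.
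\begin{itemize}
\item[(A)] If $r+r'\ge2\varepsilon$, then $\sum_{j\ne i}s_j<2T-r-r'\le2\theta$, so $i$ is free.
\item[(B)] If $S(u)\le\alpha$, then \eqref{first} holds for all $r,r'$.
\end{itemize}
To see (B), we may assume that $r+r'<2\varepsilon$. If $\alpha+2T\le1$, use Proposition \ref{old}. Otherwise, note that $\sum_{j\ne i}(g_j+g_j')>2\theta$, so $g_{j_0}+g'_{j_0}>2\theta/(k-1)$ for some $j_0\ne i$. By \eqref{level},
\[
\alpha+\sum_{j\ne j_0}s_j<\alpha+2T-\frac{2\theta}{k-1}\le2\theta,
\]
and part 1 of Proposition \ref{new} applies.

If $r\ne r'$, the cubes differ in some coordinate other than $i$. Then $C_i=0$, and all the main terms vanish. Likewise $N_i(F)=\sum_rN_i(F_r)$.

Write $\psi=\psi^++\psi^-$, where $\psi^+$ collects the layers $r<\varepsilon$. By (A),
\begin{equation}\label{low}
\langle\Omega(\psi^-)^2\rangle=\sum_{r\ge\varepsilon}N_i(F_r)+o(1).
\end{equation}

\subsection*{The layers beyond the level of distribution}
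Let $\ell=1/\alpha$. For square-free $L_i(n)$ we have $\sum_{p\mid L_i(n)}y_p=1+o(1)$, and so
\[
\Omega\le\ell+\sum_{p\mid L_i(n)}(1-\ell y_p)_++o(1).
\]
By (B), the right-hand side can be averaged against $(\psi^+)^2$. By \eqref{mass}, the resulting quadratic form in $t_i$ exceeds $\N_1$ by $\N_{(\ell y-1)_+}$. If $G$ is supported in $[0,\varepsilon]$, then $\partial_yG=-G$ for $y>\alpha$, and $(\int G)^2\le\varepsilon\int G^2$. Hence
\[
\N_{(\ell y-1)_+}(G)\le\Big((\ell-1)\varepsilon+\int_\alpha^1\Big(\ell-\frac1y\Big)dy\Big)\int G^2\le v\int G^2 .
\]
It follows that
\begin{equation}\label{high}
\langle\Omega(\psi^+)^2\rangle\le\sum_{r<\varepsilon}\big(N_i(F_r)+vI_r\big)+o(1).
\end{equation}

\subsection*{The cross terms}
Let $u(y)=(1-y)_+\one_{y>\alpha}$, so that $w=\int u(y)\,dy/y$, and put $Z=u_*(L_i)-w$. Then
\[
\Omega=1+w+\sum_{p\mid L_i(n),\ y_p\le\alpha}(1-y_p)+Z+o(1).
\]
By (B) and (A),
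\[
\langle\Omega\psi^+\psi^-\rangle=\sum_{r<\varepsilon\le s<2\varepsilon}\langle\psi_r\cdot Z\psi_s\rangle+o(1).
\]
A term on the right is $o(1)$ unless $r+s<2\varepsilon$. In that case
\[
h(r)h(s)=\frac{2\varepsilon-r}{s}\cdot\frac{2\varepsilon-s}{r}>1 .
\]

For $\varepsilon\le s,s'<2\varepsilon$, fact (A) lets us evaluate $\langle Z^2\psi_s\psi_{s'}\rangle$ by part 2 of Proposition \ref{new}. It is $o(1)$ if $s\ne s'$. For $s=s'$, the quadratic form in $t_i$ is $\N_{u^2}+\N_u^{(2)}-2w\N_u+w^2\int G^2$. If $G$ is supported in $[0,2\varepsilon]$ and $\int G^2=1$, then
\begin{gather*}
\N_{u^2}(G)\le\int_\alpha^1\frac{(1-y)^2}y\,dy,\qquad
\N_u(G)\ge w-\int_{1-2\varepsilon}^1\frac{1-y}y\,dy\ge w-\frac{2\varepsilon^2}{1-2\varepsilon},\\
\N_u^{(2)}(G)\le2\varepsilon(1-2\alpha)+J,\qquad J=\iint_{\substack{y,y'>\alpha\\y+y'<1}}\frac{(1-y)(1-y')}{yy'}\,dy\,dy'.
\end{gather*}
Over the same triangle, $1/(yy')$ has integral $\log^2\alpha-\pi^2/6+2\operatorname{Li}_2(\alpha)$: both expressions vanish at $\alpha=1/2$, and their derivatives agree. The remaining integrals are elementary, and they give
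\[
\int_\alpha^1\frac{(1-y)^2}{y}\,dy+J-w^2=D(\alpha).
\]
By \eqref{vb} we conclude that $\langle Z^2\psi_s^2\rangle\le\beta^2I_s+o(1)$.

The Gram matrix of the finitely many functions $\psi_r$ and $Z\psi_s$ is thus bounded as $x\to\infty$. Every limit point of it satisfies the hypotheses of Lemma \ref{tri}, with weights $h(r)$ and $h(s)$. Therefore
\[
2\langle\Omega\psi^+\psi^-\rangle\le\beta\sum_rh(r)I_r+o(1).
\]
Adding \eqref{low} and \eqref{high} gives \eqref{goal}, and the theorem follows. \qed

\section{Solving variational problems}

\subsection{Proof of Theorem \ref{main}}
In Theorem \ref{crit} take $F=f(z)$, where $z=1-(t_1+\dots+t_k)/T$ and $f(z)=\sum_ac_az^a$. For $G$ supported in $[0,r]$ with $r<1$,
\[
\N_1(G)=\Big(\int G\Big)^2+\iint_{0<t<t'<r}\frac{(G(t)-G(t'))^2}{t'-t}\,dt\,dt'+\int_0^rG^2\log\frac{1-t}{r-t}\,dt .
\]
In the last term we use $\log(1-t)\le-t-t^2/2$. On the pair $(r-t)^a$, $(r-t)^{a'}$, with $n=a+a'$, the first two terms polarize to
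\[
\frac{(n+1)(n+2)}{(a+1)(a'+1)}\int_0^r(r-t)^nt\,dt,\qquad(H_a+H_{a'}-H_n)\int_0^r(r-t)^n\,dt .
\]
We have $r_i-t_i=Tz$. The means of $z^n$, $z^nt_i$, $z^nt_i^2$ and $-z^n\log z$ over the simplex are
\[
m_n=\binom{n+k}k^{-1},\quad\frac{Tm_n}{n+k+1},\quad\frac{2T^2m_n}{(n+k+1)(n+k+2)},\quad m_n(H_{n+k}-H_n).
\]
The pair $(z,r_i/T)$ has density $k(k-1)(1-r_i/T)^{k-2}$ on $0<z<r_i/T<1$. So the left-hand side of \eqref{quot} is at most
\begin{equation}\label{value}
k\Big(\log\frac1T+\frac{M_1+TM_2-T^2M_3+M_4}{M_0}\Big).
\end{equation}
Here, with outer sums over ordered pairs $(a,a')$, and with $n=a+a'$ and $e=n+j+1$,
\begin{align*}
M_0&=\sum c_ac_{a'}m_n,\qquad M_1=\sum c_ac_{a'}m_n(H_a+H_{a'}-2H_n+H_{n+k}),\\
M_2&=\sum\frac{c_ac_{a'}m_n}{n+k+1}\Big(\frac{(n+1)(n+2)}{(a+1)(a'+1)}-1\Big),\\
M_3&=\sum\frac{c_ac_{a'}m_n}{(n+k+1)(n+k+2)},\\
M_4&=k(k-1)\sum\frac{c_ac_{a'}}{n+1}\sum_{j=0}^{k-2}(-1)^j\binom{k-2}j\Big(\frac\varepsilon T\Big)^{e+1}\frac{ve+2^{e+1}\beta}{e(e+1)} .
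\end{align*}

\begin{center}
Table B. Parameters.\\[1ex]
\begin{tabular}{|c||c|c|c|c|c|c|l|}\hline
$k$&$\theta$&$\varepsilon$&$T$&$\alpha$&$v$&$\beta$&$f(z)$\\\hline
4&1/4&1/20&3/10&2/5&0.66&0.3&$1+12z+20z^2$\\
6&1/4&1/20&3/10&2/5&0.66&0.3&$1+20z+80z^2$\\
3&1/2&1/10&3/5&3/10&1.4&0.52&$1+12z+8z^2$\\
8&1/2&1/38&10/19&12/133&8&1&$1+85z+500z^3$\\\hline
\end{tabular}
\end{center}

In every row $2\varepsilon<\alpha$, and \eqref{level} holds with equality. For $\alpha=2/5$, $3/10$ and $12/133$, the right-hand sides in \eqref{vb} are less than $(0.659,\,0.087)$, $(1.363,\,0.261)$ and $(7.944,\,0.989)$ respectively. So \eqref{vb} holds too. The $M_j$ are short sums of rational numbers, which Table C gives to four decimals.

\begin{center}
Table C. Upper bounds for \eqref{value}.\\[1ex]
\begin{tabular}{|c||r|r|r|r|r||r|}\hline
$k$&$M_0$&$M_1$&$M_2$&$M_3$&$M_4$&bound\\\hline
4&37.4952&53.1198&11.1672&0.6206&0.8439&10.925\\
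6&95.2857&160.0861&22.0043&0.8966&3.5841&17.941\\
3&34.4286&42.9946&11.9833&0.8278&0.8330&5.953\\
8&441.4723&826.0988&85.3008&2.7284&4.6877&20.990\\\hline
\end{tabular}
\end{center}

Theorem \ref{crit} applies with $m=11,18,6,21$, and the first two cases are unconditional. \qed

\subsection{Proof of Theorem \ref{large}}
Fix $\vartheta$ below $1/2$, $21/40$ or $1$, according to the case. Fix a small $\delta$ and a large $K$, and let $k$ be large in terms of both. Take $\ell$ and $U$ from Proposition \ref{distU}, and put
\[
\theta=\frac\vartheta2-\delta,\qquad\rho=\frac{\theta-\delta}k,\qquad c(p)=\frac\rho{\rho+y_p}\,\one_{D_0\le p\le x^{K\rho}} .
\]
Extend $c$ multiplicatively to square-free integers. For $\mathbf r=(r_1,\dots,r_k)$ with $r=r_1\cdots r_k$ square-free, define
\begin{gather*}
\Phi(\mathbf r)=\min\Big\{1,\ \frac{(\theta-\log_xr)_+}\delta,\ \min_j\frac{2(\delta-\log_xr_j)_+}\delta\Big\},\qquad\zeta_{\mathbf r}=c(r)\Phi(\mathbf r),\\
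\psi(n)=\sum_{\mathbf r}\zeta_{\mathbf r}\prod_j\prod_{p\mid r_j}\Big(\frac1p-\one_{p\mid L_j(n)}\Big).
\end{gather*}
Then $\psi(n)$ is a sum over $d_j\mid L_j(n)$ with coefficients $\log^{O_k(1)}x$, supported on $\prod d_j\le x^\theta$ and $d_j\le x^\delta$. Below, sums over $n$ run over all $n\sim x$ with $n\equiv b\ (W)$. We write $\E$ for the expectation when the residues of $n$ modulo the primes $p\ge D_0$ are independent and uniform.

\emph{Passing to the model.} We claim that
\begin{align}
\frac Wx\sum_n\psi^2&=\E\psi^2+o(1),\label{m0}\\
\frac Wx\sum_nU(L_i)\psi^2&=\sum_{p\ge D_0}(1-\ell y_p)_+\E(\one_{p\mid L_i}\psi^2)+o(1).\label{m1}
\end{align}
The first formula is immediate from $2\theta<1$. For the second, expand $\psi^2$ into conditions $q_j\mid L_j(n)$, with pairwise coprime $q_j\le x^{2\delta}$. Put $X=A_ix/q_i$. Up to $O(1)$ terms, $m=L_i(n)/q_i$ runs over $(X,2X]$ in a primitive class modulo $q=A_iW\prod_{j\ne i}q_j\le x^\vartheta$. The expected value of the sum is
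\[
\frac1{\varphi(q)}\sum_{\substack{m\sim X\\(m,q)=1}}U(q_im)=\sum_{p\nmid q}(1-\ell y_p)_+\frac{A_ix}{q[q_i,p]}+O\Big(\frac{\tau(q)x^{1-3\delta}}{\varphi(q)}\Big).
\]
These main terms add up to the one in \eqref{m1}, and the errors add up to $x^{1-\delta+o(1)}$.

It remains to bound the discrepancies. The function $U(q_im)-U(m)=\sum_{p\mid q_i}(1-\ell y_p)\one_{p\nmid m}$ has discrepancy $x^{o(1)}$, which is negligible. For $U(m)$ we fix $q_i$ and use Proposition \ref{distU}. Multiplicities $\tau(q)^{O_k(1)}$ are removed by Cauchy--Schwarz and the trivial bound $\Delta\ll X\log x/\varphi(q)$.

In the monic case $q$ is square-free and $x^\delta$-smooth, but part 2 of the proposition allows only one class at a time. We assign to every prime in $[D_0,x^\delta]$ not dividing $q_i$ a random index $j\ne i$, and apply part 2 to the class determined by this assignment. Each class that we need occurs with probability at least $\tau(q)^{-O_k(1)}$, so averaging and Cauchy--Schwarz again suffice. Summing over $q_i$ costs a power of $\log x$. This proves \eqref{m1}.

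\emph{The denominator.} The vector $(1/p-\one_{p\mid L_j})_{j\le k}$ has mean zero. Its covariance matrix has eigenvalues $1/p$ and $(1-k/p)/p$. Taking tensor products, for any real coefficients in place of $\zeta_{\mathbf r}$ we get
\begin{equation}\label{gram}
\sum_{\mathbf r}\frac{\zeta_{\mathbf r}^2}r\prod_{p\mid r}\Big(1-\frac kp\Big)\le\E\psi^2\le\sum_{\mathbf r}\frac{\zeta_{\mathbf r}^2}r .
\end{equation}
Let $V=\sum_{\mathbf r}c(r)^2/r\ge1$, and give $\mathbf r$ the probability $c(r)^2/(rV)$. The primes then enter independently, and $p\mid r_j$ has probability at most $c(p)^2/p$.

Up to $o(1)$, the variable $\log_xr_j$ has mean at most $\rho K/(K+1)$ and variance at most $K\rho^2$. For $\log_xr$ both bounds are multiplied by $k$. By Chebyshev's inequality, with probability $1-O_{K,\delta}(1/k)$ we have $\log_xr\le k\rho=\theta-\delta$ and all $\log_xr_j\le\delta/2$. In that event $\Phi=1$. Also $\sum_{p\mid r}k/p$ has mean $o(1)$. Hence, for large $x$,
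\begin{equation}\label{den}
\E\psi^2\ge\big(1-O_{K,\delta}(1/k)\big)V .
\end{equation}

\emph{The numerator.} Conditionally on $p\mid L_i(n)$, the function $\psi$ has the same shape as before, with $p\nmid r$ and with coefficients
\[
\zeta'_{\mathbf r}=\zeta_{\mathbf r}-\zeta_{\mathbf r p^{(i)}}+\frac1p\sum_j\zeta_{\mathbf r p^{(j)}} .
\]
Here $\mathbf rp^{(j)}$ is $\mathbf r$ with $r_j$ multiplied by $p$. Now $0\le\Phi(\mathbf r)-\Phi(\mathbf rp^{(i)})\le2y_p/\delta$ and $c(p)y_p\le\rho(1-c(p))$. So $0\le\zeta'_{\mathbf r}\le c(r)\big((1+2\rho/\delta)(1-c(p))+k/p\big)$, and \eqref{gram} gives
\begin{equation}\label{num}
\E(\one_{p\mid L_i}\psi^2)\le\frac Vp\Big(\Big(1+\frac{2\rho}\delta\Big)(1-c(p))+\frac kp\Big)^2 .
\end{equation}
By Mertens' theorem, \eqref{m1} is at most $V\big((1+2\rho/\delta)^2Y+o(1)\big)$, where
\[
Y=\int_0^{K\rho}\frac{y\,dy}{(\rho+y)^2}+\int_{K\rho}^{1/\ell}\Big(\frac1y-\ell\Big)dy\le\log\frac1\rho-2+\frac2K+\ell K\rho .
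\]

\emph{Conclusion.} For every $m$,
\[
\Omega(m)\le\ell\log_xm+U(m)+\#\{(p,e):e\ge2,\ p^e\mid m\}.
\]
The last term is negligible. Powers $p^e\le x^\delta$ are counted as in \eqref{m0}, and by \eqref{num} they contribute $O(V\sum_{p\ge D_0}p^{-2})=o(V)$. Larger powers contribute $x^{-\delta/2+o(1)}$, because $\psi^2\le x^{o(1)}$.

With \eqref{m0} and \eqref{den}, this shows that for large $x$ the mean of each $\Omega(L_i(n))$ with weight $\psi^2$ is at most
\[
\log k+\log\frac1{\theta-\delta}+\ell-2+\frac2K+O_{K,\delta}\Big(\frac{\log k}k\Big).
\]
Some $n\sim x$ has $\Omega(\mathcal P(n))$ at most $k$ times this quantity. As $\delta\to0$ and $K\to\infty$, the constant term tends to $\log(2/\vartheta)-1$. Letting $\vartheta$ tend to $1/2$, $21/40$ or $1$ completes the proof. \qed

\end{document}
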